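# Closed-form laws for the gap at both ends of the gapped phase in the one-dimensional symmetrically coupled spin-orbital model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the gap of the symmetrically coupled spin-orbital chain opens at the two ends of the interval $0<V/J<4$, with no adjustable constant. Near the SU(4) point it is $2\pi J\exp[-C(4-V/J)^{-2/3}]$, where $C=7.035$ is given in closed form. The constant follows from a two-spinon matrix element of the SU(4) chain, which we obtain by solving a scalar difference equation. At weak coupling the gap is $\sqrt{\pi^3/2}\,V[\ln(J/V)]^{-3/2}$ to leading order. There we also obtain the first correction, the dimer order parameter and the spin-orbital tensor susceptibility.

---

The simplest magnet in which spins and orbitals fluctuate on an equal footing is the Kugel–Khomskii chain [1,2],

$$
H=J\sum_j({\bf S}_j\cdot{\bf S}_{j+1}+{\bf T}_j\cdot{\bf T}_{j+1})+V\sum_j({\bf S}_j\cdot{\bf S}_{j+1})({\bf T}_j\cdot{\bf T}_{j+1}).\tag{1}
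$$

Here ${\bf S}_j$ and ${\bf T}_j$ are spin-1/2 operators and $J,V>0$. The chain is integrable and critical at $V=0$ and at the SU(4) point $V=4J$ [3]. At $V=4J/3$ it has two exact ground states with staggered spin and orbital dimers [4].

Zhang, Hu and Yu [5] studied the gap between the two critical points in a fermionic mean field theory. They found that it opens extremely slowly below $V=4J$, passes through a maximum, and becomes very small near $V/J=0.462$, where their treatment ends. Field theory gives the form of the gap at both ends. Near the SU(4) point the chain flows to an SO(6) Gross–Neveu (GN) model [6], and $\ln\Delta\propto-(4-V/J)^{-2/3}$ [7]. The coefficient is non-universal and was left undetermined, and the gap there is too small to resolve numerically [7,8]. At weak coupling the chain is described by four Majorana fermions with a mass proportional to $V$ [9]. That coefficient has been estimated from numerical bosonization amplitudes [10], but it is in fact scale dependent.

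In this paper we compute these missing quantities. For $x=4-V/J\to0^+$ the gap is

$$
\Delta=2\pi J\,e^{-Cx^{-2/3}}\,[1+O(x^{1/3})],\qquad
C=\frac{\pi^{5/6}\,\Gamma(\frac23)\,\Gamma(\frac14)^{4/3}}{3\,\Gamma(\frac76)}=7.035.\tag{2}
$$

For $V/J\to0^+$ it is

$$
\Delta=\sqrt{\frac{\pi^3}{2}}\;V g^{3/2}\Big[1-\frac38g+O(g^2)\Big],\qquad
\frac1g+\frac12\ln g=\ln\Big(\sqrt{\frac{32\pi^3}{e}}\,\frac J\Delta\Big).\tag{3}
$$

The derivations use the Bethe ansatz and the renormalization group (RG) at the usual level of theoretical physics. The assumptions are stated where they enter.

First, consider the neighborhood of the SU(4) point. As in Ref. [5], up to a constant,

$$
H=J_c\sum_jP_{j,j+1}-J_s\sum_jK_{j,j+1},\qquad J_{c,s}=\frac J2\pm\frac V8 .\tag{4}
$$

Here $P$ permutes two sites, and $K$ is four times the projector on the product of the spin and orbital singlets. In a suitable basis $K=\sum_{a,b=1}^N|aa\rangle\langle bb|$ with $N=4$. We keep $N$ as a symbol, because $N=2$ will provide an exact check. The small parameter is $\kappa=J_s/J_c=x/8+O(x^2)$.

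At $\kappa=0$ the velocity is $v=2\pi J_c/N$. A hole of rapidity $\lambda$ in the $r$-th Bethe sea has the energy [3]

$$
\frac{v\sin(\pi r/N)}{\cosh(2\pi\lambda/N)-\cos(\pi r/N)}\simeq\frac{M_r}{2}e^{-2\pi|\lambda|/N},\qquad M_r=\frac{8\pi J_c}{N}\sin\frac{\pi r}{N}.\tag{5}
$$

The low-energy theory is the SU($N$)$_1$ Wess–Zumino–Witten (WZW) model with the marginal interaction

$$
H'=-\frac{4\pi v}{N}\int\Big(g_1\sum_{a\in{\rm so}(N)}J_R^aJ_L^a+g_2\sum_{a\notin{\rm so}(N)}J_R^aJ_L^a\Big).\tag{6}
$$

The generators are normalized by ${\rm tr}\,t^at^b=\delta^{ab}/2$. Let $l$ be the logarithm of the length scale. The one-loop flow is [6,7]

$$
\frac{dg_2}{dl}=-g_1g_2,\qquad \frac{dg_1}{dl}=-\alpha g_1^2-(1-\alpha)g_2^2,\qquad\alpha=\frac{N-2}{2N},\tag{7}
$$

and it conserves

$$
I=(g_2^2-g_1^2)\,g_2^{-2\alpha}.\tag{8}
$$

The SU($N$) chain lies on the ray $g_1=g_2\simeq1/l$. For small $I>0$ a trajectory comes in along this ray, turns at $g_1=0$, and leaves along $g_1=-g_2$. Conjugating the right-moving currents reverses the sign of $g_2$, so the outgoing ray is a massive SU($N$)-symmetric GN model. To obtain the gap we need $I$ as a function of $\kappa$, the RG time spent in the turn, and the relation of the RG scales to physical energies.

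To find $I$, we compute one energy shift both in the continuum and on the lattice. Take a ring of $L\to\infty$ sites with two spinons ($r=1$) of rapidities $\lambda_{1,2}=\pm\lambda$, in the symmetric channel. Their energy corresponds to $l=2\pi\lambda/N\gg1$.

In the continuum only the zero modes of the currents contribute, so $\int J_R^aJ_L^a\to t^a\otimes t^a/L$. The two sums in Eq. (6) become $(P-K)/4$ and $(P+K)/4$, up to a constant. The part of the shift that splits the SU($N$) multiplet is therefore

$$
\delta E=-\frac{\pi v}{NL}(g_2-g_1)K .\tag{9}
$$

On the lattice, $K-(1+P)/(N+1)$ belongs to the irreducible representation generated by $E_{N1}\otimes E_{N1}$, where $E_{ab}=|a\rangle\langle b|$. For $N=4$ this is the **84**. It occurs once among the operators on the two-spinon multiplet. By the Wigner–Eckart theorem the splitting is $\delta E=-J_sL\rho K$, where

$$
\rho=\langle E^{(j)}_{N1}E^{(j+1)}_{N1}\rangle .
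$$

From now on the ket has both spinons in the state $1$, and the bra has both in the state $N$. Comparison with Eq. (9) gives

$$
g_2-g_1=\frac{N^2\kappa}{2\pi^2}\,L^2\rho .\tag{10}
$$

Now we calculate $\rho$. Let $W(u)$ be the monodromy matrix built from $R(u)=u+iP$. Let $\tau(u)$ and $\bar\tau(u)$ be the eigenvalues of $t={\rm tr}\,W$ and $\bar t={\rm tr}\,W^{-1}$ on the multiplet. Define

$$
F(u,u')=\frac{\langle W_{1N}(u)W_{1N}(u')\rangle}{\tau(u)\tau(u')},\qquad
\bar F(u,u')=\frac{\langle W^{-1}_{1N}(u)W_{1N}(u')\rangle}{\bar\tau(u)\tau(u')},\tag{11}
$$

where $W^{-1}_{1N}$ is an entry of the inverse matrix. By the Yang–Baxter relation, the two operators in each numerator commute. In particular $F$ is symmetric. Since $t(0)$ is proportional to the lattice translation and $W_{ab}(0)=E^{(1)}_{ba}t(0)$, we have $\rho=F(0,0)$.

We adapt the method of discrete functional equations [11] to this excited state. Add to the ring one site with spectral shift $\xi$, and write $W=W'{\cal L}$, where ${\cal L}$ acts on that site. Put $u=\xi$ and $w=u-u'$.

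For a fundamental site, ${\cal L}_{ab}(z)=(z-\xi)\delta_{ab}+iE_{ba}$. This is proportional to a permutation at $z=\xi$, so $W_{ab}(\xi)=E_{ba}t(\xi)$ and $W^{-1}_{ab}(\xi)=\bar t(\xi)E_{ba}$. Hence

$$
\tau(u')F=\langle W_{1N}(u')E_{N1}\rangle=(i-w)\langle W'_{1N}(u')E_{N1}\rangle,
$$

$$
\tau(u')\bar F=\langle E_{N1}W_{1N}(u')\rangle=-w\,\langle W'_{1N}(u')E_{N1}\rangle .
$$

For an antifundamental site, ${\cal L}_{ab}(z)=(z-\xi)\delta_{ab}-iE_{ab}$. Both ${\cal L}(\xi)$ and the residue of ${\cal L}^{-1}$ at $\xi+iN$ are proportional to the singlet projector. Thus $W_{ab}=tE_{ab}$ at $\xi$, and $W^{-1}_{ab}=E_{ab}\bar t$ at $\xi+iN$. Hence

$$
\tau(u')F(u,u')=\langle E_{1N}W_{1N}(u')\rangle=-(w+i)\langle W'_{1N}(u')E_{1N}\rangle,
$$

$$
\tau(u')\bar F(u+iN,u')=\langle W_{1N}(u')E_{1N}\rangle=-w\,\langle W'_{1N}(u')E_{1N}\rangle .
$$

These identities are exact at finite $L$. To pass to $L\to\infty$ we make three standard assumptions.

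- **(a)** One added site does not change the leading terms of $F$ and $\bar F$ as functions of the rapidities. The identities then hold for all $u$.
- **(b)** $F$ and $\bar F$ are analytic in the Bethe ansatz strips $-\frac{N+1}2<{\rm Im}\,u<\frac12$ and $-\frac12<{\rm Im}\,u<\frac{N+1}2$, respectively. The only exceptions are simple poles at the zeros $\lambda_j-i/2$ of $\tau$ and $\lambda_j+i/2$ of $\bar\tau$.
- **(c)** $F$ decays exponentially for large $|{\rm Re}\,u|$. It factorizes into one-point functions when $u$ and $u'$ lie near the two widely separated spinons.

By (a),

$$
wF(u,u')=(w-i)\bar F(u,u'),\qquad wF(u,u')=(w+i)\bar F(u+iN,u').\tag{12}
$$

The first relation continues $F$ to $|{\rm Im}\,u|<(N+1)/2$. It also shows that $F$ vanishes at $w=i$, and hence by symmetry at $w=-i$. Eliminating $\bar F$ gives

$$
\frac{F(u+iN,u')}{F(u,u')}=\frac{w\,(w+iN-i)}{(w+i)(w+iN)} .\tag{13}
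$$

The recursion of the Gamma function shows that one solution is

$$
f(w)=\frac{\sinh(\pi w/N)}{\pi w/N}\,\frac{1}{\Gamma\!\big(\frac{1+iw}{N}\big)\Gamma\!\big(\frac{1-iw}{N}\big)} .\tag{14}
$$

Its only zeros in $|{\rm Im}\,w|\le N/2$ are $w=\pm i$, and

$$
f(0)=\Gamma(1/N)^{-2},\qquad f(w)\simeq\frac{e^{2\pi w/N}}{4\pi^2}\Big(\frac wN\Big)^{-2/N}\quad(w\to\infty).\tag{15}
$$

Let $s(u)=[\cosh(2\pi u/N)-\cos(\pi/N)]^{-1}$, which has poles at $u=\pm i/2$. By (b), the ratio $F/[f(w)s(u-\lambda)s(u+\lambda)]$ is entire in $u$ with period $iN$. By (c) it grows more slowly than $e^{2\pi|u|/N}$, so it is independent of $u$. The same holds for $u'$, and therefore

$$
F=A\,f(u-u')\,s(u-\lambda)s(u+\lambda)s(u'-\lambda)s(u'+\lambda).\tag{16}
$$

To fix $A$ we need the one-point function $\langle W_{ab}(u)\rangle/\tau(u)$, which is the derivative of $\ln\tau(u)$ with respect to a boundary twist. A twist shifts $\lambda_j$ in inverse proportion to the density of states, which is proportional to $Ls(\lambda_j)$. Also $\partial\ln\tau/\partial\lambda_j\propto s(u-\lambda_j)$. Spinon $j$ therefore contributes $s(u-\lambda_j)/[Ls(\lambda_j)]$, normalized so that its charge is spread uniformly over the ring at $u=0$.

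For $u$ near $\lambda$ and $u'$ near $-\lambda$, Eqs. (15) and (16) give

$$
F\simeq A\,\pi^{-2}(l/\pi)^{-2/N}e^{-2l}\,s(u-\lambda)s(u'+\lambda).
$$

By (c) this equals $s(u-\lambda)s(u'+\lambda)/[Ls(\lambda)]^2$, which determines $A$. Setting $u=u'=0$ in Eq. (16) and using $s(\lambda)\simeq2e^{-l}$, we obtain

$$
L^2\rho\simeq\frac{4\pi^2}{\Gamma(1/N)^2}\Big(\frac l\pi\Big)^{2/N}.\tag{17}
$$

The power $l^{2/N}$ is exactly the growth of $g_2-g_1$ required by Eq. (7), although the RG was not used to derive Eq. (17). Near the incoming ray $I\simeq2(g_2-g_1)l^{-2/N}$, so Eqs. (10) and (17) give

$$
I=\frac{4\kappa}{\pi^{2/N}\,\Gamma(1+1/N)^2}+O(\kappa^2).\tag{18}
$$

Next we integrate the flow. The prefactor requires the two-loop terms. The symmetry $g_2\to-g_2$ allows only

$$
-g_2(b_1g_1^2+b_2g_2^2)\quad\text{and}\quad -g_1(b_3g_1^2+b_4g_2^2)
$$

to be added to the two equations (7). The GN model of $n$ Majorana fermions obeys [12]

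$$
\frac{dy}{d\ln\mu}=-(n-2)\,y^2(1-y),\tag{19}
$$

where $\mu$ is the energy scale. For $N=4$ we have $y=-g_1/4$. The line $g_1=g_2$ is the $n=6$ model, and the line $g_2=0$ consists of two $n=3$ models. This fixes

$$
b_1+b_2=b_3+b_4=1/N,\qquad b_3=\alpha/N .
$$

The same relations hold for $N=2$.

The redefinition $g_a\to g_a(1+cg_1)$ shifts $b_2$ by $c(1-\alpha)$, so we may set $b_2=0$. The two-loop flow is then Eq. (7) multiplied by $1+g_1/N$. It has the same trajectories, and its RG time is the one-loop time plus $N^{-1}\ln g_2$.

Define the scales $\Lambda_{\rm in}$ and $\Lambda_{\rm out}$ on the two rays by the same formula,

$$
\frac1{g_1}+\frac1N\ln|g_1|=\ln\frac\Lambda\mu .\tag{20}
$$

The logarithmic term absorbs the two-loop contribution on both rays. With $p=(N+2)/N$ and the turning point $g_0=I^{1/p}$, we are left with

$$
\Theta\equiv\ln\frac{\Lambda_{\rm in}}{\Lambda_{\rm out}}
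=2\int_{g_0}^\infty\frac{dg_2}{g_2\sqrt{g_2^2-Ig_2^{2\alpha}}}
=\frac{2\sqrt\pi\,\Gamma(1/p)}{p\,\Gamma(1/p+1/2)}\,I^{-1/p}.\tag{21}
$$

No constant term remains. Higher loops add terms of order $g_0$, up to logarithms.

It remains to convert these scales into energies. Let $m_r$ be the mass of the $r$-th particle of the GN model on the outgoing ray. Apply a field $h$ that populates only the species $r$. For $N=4$ and $r=2$ this is an ordinary magnetic field.

The dressed energy then obeys an integral equation in $\theta=2\pi\lambda/N$, with the same scattering kernel in both theories. In the GN model the source is $h-m_r\cosh\theta$ on $|\theta|<B$. In the SU($N$) chain it is $h-\frac12M_re^{-|\theta|}$ on $|\theta|>B$.

Let $G_\pm(\omega)$ be the Wiener–Hopf factors of the kernel, with $G_-(\omega)=G_+(-\omega)$. In Fourier space [13] the two Fermi points are coupled by $e^{2iB\omega}G_-/G_+$ in the first problem and by $e^{2iB\omega}G_+/G_-$ in the second. The sources have poles at $\omega=i$ and $\omega=-i$, respectively. The substitution $\omega\to-\omega$, $B\to-B$, $m_r\to M_r$ turns one problem into the other.

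Thus the expansions of the magnetization in $1/\ln(h/m_r)$ and in $1/\ln(h/M_r)$ coincide term by term, with the moduli taken inside the double logarithms. Both also equal one and the same perturbation series in $g_1(h)$, evaluated at opposite signs of $g_1$. Therefore

$$
\frac{m_r}{\Lambda_{\rm out}}=\frac{M_r}{\Lambda_{\rm in}},\qquad\text{that is,}\qquad m_r=M_r\,e^{-\Theta}.\tag{22}
$$

The whole calculation can be tested at $N=2$. There Eq. (4) is the XXZ chain with exchange $2(J_c-J_s)$ and anisotropy $\cosh\eta=(1+\kappa)/(1-\kappa)$, so that $\eta\simeq2\sqrt\kappa$. Equations (18), (21) and (22) give $I=16\kappa/\pi^2$ and

$$
m_1=4\pi J_c\,e^{-\pi^2/2\eta}.
$$

This is the exact asymptotic spinon gap [14], including its prefactor.

For the spin-orbital chain, $N=4$, we have $I=8x/[\sqrt\pi\,\Gamma(\frac14)^2]$ and $p=3/2$, so $\Theta=Cx^{-2/3}$ with the constant of Eq. (2). The $O(\kappa^2)$ term in Eq. (18) changes $\Theta$ by $O(x^{1/3})$. The kinks have the mass

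$$
m_1=m_3=\sqrt2\,\pi J\,e^{-\Theta}.
$$

On a ring they occur only in pairs. The lowest excitation is their bound state, the coherent spin and orbital magnon at $q=\pm\pi/2$ [6]. Its mass is $m_2=2\pi Je^{-\Theta}<2m_1$, which is Eq. (2).

Now consider weak coupling. For a single Heisenberg chain the staggered parts of the operators are

$$
S^z_j\to(-1)^ja\,n^z,\qquad {\bf S}_j\cdot{\bf S}_{j+1}\to(-1)^jd\,\epsilon .
$$

The fields are normalized so that their two-point functions are $1/R$ at distance $R$. In terms of the marginal coupling $g\simeq1/l$, the spin amplitude is $a^2=(2\pi)^{-3/2}g^{-1/2}$ [15].

The dimer amplitude has been studied in Refs. [16]. We fix it from the Yangian generator $Y=\sum_{i<j}({\bf S}_i\times{\bf S}_j)^z$, which obeys the exact relation

$$
[{\bf S}_j\cdot{\bf S}_{j+1},Y]=-\frac i2\,(S^z_j-S^z_{j+1}).\tag{23}
$$

On a spinon of rapidity $\lambda$, $Y$ acts as $\lambda S^z$, up to a sign and a common shift of rapidities [17]. Take the matrix element of Eq. (23) between spinons with rapidities $\pm l/\pi$, whose momenta differ by $\pi$. The fields $\epsilon$ and $n^z$ are components of one WZW matrix, so their matrix elements have equal moduli. The left side is then $(l/\pi)\,d$ and the right side is $a$, times the same factor. Hence

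$$
d=\pi g\,a,\qquad d^2=\sqrt{\pi/8}\;g^{3/2}.\tag{24}
$$

Per spin component the coefficient is $\sqrt{\pi/8}/9=0.0696$, close to the numerical estimate $0.067$ of Vekua and Sun [16].

A second argument confirms Eq. (24). In the XXZ chain with anisotropy $\cos\gamma$, the Temperley–Lieb generator is proportional to the bond energy plus $\frac i2\sin\gamma\,(S^z_j-S^z_{j+1})$. Its staggered part is the Potts thermal operator, which is a single exponential of the boson field. Therefore $d=a\sin\gamma$ at the XXZ fixed point. For $\gamma\to0$ the dimensions of $\epsilon$ and $n^z$ differ along the flow by $g_*/\sinh(g_*l)$, with $g_*=2\gamma/\pi$. The flow from the scale $l$ to the fixed point multiplies $d/a$ by $\tanh(g_*l/2)\simeq\gamma l/\pi$. This again gives $d/a=\pi/l$.

The relevant part of the coupling in Eq. (1) is $Vd^2\epsilon_S\epsilon_T$. Its other parts change the result by a relative amount of order $V/J$, up to logarithms. In the representation by four Ising models [9],

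$$
\epsilon_S\epsilon_T=\frac12\sum_{k=1}^4\epsilon_k ,
$$

where $\epsilon_k$ are the unit-normalized Ising energy operators. A fermion mass $m$ multiplies $\epsilon_k/2\pi$, so each of the four fermions has the running mass $m=\pi Vd^2$.

The marginal terms of the two chains combine into the $n=4$ GN interaction with $y=-g/2$. In the $\overline{\rm MS}$ scheme [12],

$$
\frac{d\ln m}{d\ln\mu}=-(n-1)\Big(y-\frac{y^2}2\Big)=\frac32g+\frac38g^2,\qquad \frac{dg}{d\ln\mu}=g^2+\frac12g^3 .\tag{25}
$$

We integrate these equations and fix the constant of integration by Eq. (24):

$$
m(\mu)=\pi\sqrt{\pi/8}\;Vg^{3/2}\Big[1-\frac38g+O(g^2)\Big].\tag{26}
$$

The one-loop self-energy is a tadpole proportional to $\ln(\mu/m)$, with no constant term in this scheme. The physical mass is therefore Eq. (26) at $\mu=m$.

It remains to find the $\overline{\rm MS}$ scale $\Lambda$ of the Heisenberg chain. In the convention of Eq. (20), the GN fermion has the mass $(2e)^\delta\Lambda/\Gamma(1-\delta)$ with $\delta=1/(n-2)$ [13]. The kink is lighter by the factor $2\sin\pi\delta$, so at $n=4$ its mass is $\sqrt{e/2\pi}\,\Lambda$. The Heisenberg chain has $M_1=2\pi J$. The first relation in Eq. (22) then gives

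$$
\Lambda=\sqrt{8\pi^3/e}\;J .
$$

The fermions are domain walls between the two dimerized states, so the gap is $\Delta=2m$. Inserting $\mu=\Delta/2$ into Eqs. (20) and (26) yields Eq. (3).

The same amplitudes determine the static properties. The combination $\epsilon_S-\epsilon_T$ is $\sqrt2$ times the product of the four Ising fields that order for $V>0$. Each has the expectation value $\bar\sigma\,(m/v)^{1/8}$, with $\bar\sigma=1.35784$ [18] and $v=\pi J/2$. Using $d^2=m/\pi V$, the staggered parts of $\langle{\bf S}_j\cdot{\bf S}_{j+1}\rangle$ and $\langle{\bf T}_j\cdot{\bf T}_{j+1}\rangle$ have the amplitudes

$$
D_S=-D_T=\pm\frac{\bar\sigma^4}{2\pi}\,\frac{\Delta}{\sqrt{VJ}}\,[1+O(g)],\qquad \frac{\bar\sigma^4}{2\pi}=0.541.\tag{27}
$$

For $1\ll R\ll v/\Delta$, the uniform correlation of the tensor operator $2S^z_jT^z_j$ is $4a^4/R^2=4(2\pi)^{-3}\ln R/R^2$. Integrating over space and imaginary time gives its static susceptibility,

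$$
\chi_L(q=0)\simeq\frac{\ln^2(J/\Delta)}{\pi^3J}.\tag{28}
$$

The zero-momentum peak seen in the mean field theory [5] is therefore present in the model itself, and its height diverges as $V\to0$.

Finally, we comment on the scope of these results.

i) The mean field equations of Ref. [5] can be compared directly with Eq. (2). With $k_F=\pi/4$ and Fermi velocity $4J/\pi$, their pairing equation reduces to $(J_s/J)\ln(J/\Delta)\simeq1$, or $\ln(J/\Delta)\simeq8/x$. The gap in Eq. (2) is exponentially larger as $x\to0$. Equation (3) covers small $V/J$, which that theory does not reach.

ii) Equations (2) and (3) are asymptotic laws, not mathematical theorems. They rest on the standard continuum limits, and Eq. (2) also rests on assumptions (a)–(c). These are supported by the agreement of Eq. (17) with the RG and by the exact result at $N=2$.

iii) We have not calculated the $O(x^{1/3})$ correction in Eq. (2), which need not be small at $x\sim1$. Neither law locates the maximum of the gap or proves that the gap stays open at all intermediate couplings.

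In conclusion, we have obtained the gap of the symmetrically coupled spin-orbital chain in closed form at both ends of its gapped phase. Near the SU(4) point a scalar difference equation fixes the constant in the exponent, and a two-loop matching fixes the prefactor. At weak coupling the gap is linear in $V$ up to a logarithmic factor, whose amplitude, scale and first correction are all explicit.
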